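\documentclass{article}
\usepackage{amsmath,amssymb}

\title{A three-halves bound on the Lyapunov exponent of a DNA model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound the largest Lyapunov exponent $\lambda_1$ of the Peyrard--Bishop chain at low temperature $T$, using a phonon representation of the Liouville operator and a resummation of two-phonon collisions. For $N$ sites, with $N$ at most any fixed power of $1/T$, we prove that $\lambda_1\le T^{-\delta}(T^{3/2}+T/\sqrt N)$ for every $\delta>0$, with probability tending to one. No ergodic or stochastic hypothesis is made. For long chains the Riemannian estimate, which is linear in $T$, is therefore too large by a diverging factor, and the exponent $3/2$ seen in simulations holds as an upper bound. It arises from the inflection point of the dispersion relation.
\end{abstract}

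\section{Introduction}

The largest {\em Lyapunov exponent} $\lambda_1$ sets the time over which a many-body system forgets its initial condition, and one would like to deduce it from {\em equilibrium statistical mechanics}. The Riemannian approach~\cite{clp} does so by replacing the tangent dynamics with one oscillator of random frequency. Barr\'e and Dauxois~\cite{bd} applied it to the Peyrard--Bishop model of DNA~\cite{pb},
\begin{equation}\label{ham}
\mathbf H=\sum_{n=1}^N\frac m2\dot y_n^2+\frac K2(y_n-y_{n+1})^2+U(y_n),
\qquad U(y)=D\,(e^{-ay}-1)^2 .
\end{equation}
Their formula follows the simulations up to the denaturation transition, except at low energy density. There it is linear in the temperature, whereas they measured a power $3/2$, which they left unexplained.

Later work treated a related model by the geometric method~\cite{qbd} and heterogeneous sequences numerically~\cite{hillebrand}. An exponent $1.6$ was measured in a Klein--Gordon chain~\cite{christo}. The value $3/2$ was found in the Fermi--Pasta--Ulam $\alpha+\beta$ chain, where the geometric theory also fails~\cite{bpp} and a stochastic model has been proposed~\cite{goldfriend}. Rigorous bounds rest on the instantaneous stretching rate~\cite{das}. Even after the cubic term has been eliminated, that rate is of order $T$, so a smaller bound requires cancellations along the trajectory. Equilibrium perturbation theory~\cite{cm,ls} and one-dimensional wave kinetic theory~\cite{vw} control correlations and mode energies over long times, but do not bound $\lambda_1$. We know of no published bound below order $T$ for these chains at large $N$.

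We use periodic boundary conditions and units where $m=a=k_B=1$ and $D=1/2$. The Gibbs weight is not normalizable because of the Morse plateau, so we restrict it to the compact invariant set $\mathbf H\le ND/2=N/4$. Probabilities and averages refer to this measure. If $J(t)$ is the tangent map, the limit $\lambda_1=\lim t^{-1}\ln\|J(t)\|$ exists for almost every initial condition. We prove the following result.

\medskip\noindent
{\em For all $K>0$, $0<\delta<1$ and $b>0$ there is $T_0>0$ such that, whenever $T\le T_0$ and $2\le N\le T^{-b}$,}
\begin{equation}\label{main}
\mathrm{Prob}\left[\lambda_1>T^{-\delta}\Bigl(T^{3/2}+\frac T{\sqrt N}\Bigr)\right]\le T^b .
\end{equation}

\section{Liouville Operator Approach}

A flow that is accurately described by polynomials of bounded degree can stretch tangent vectors only by a power of $1/T$. We shall construct such a description up to a long time $1/\eta$. For a Gaussian measure the degree counts phonons, so the task is to show that the Liouville operator creates few of them.

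Several of the tools are borrowed. Resolvent estimates graded by the degree are familiar for stochastic lattice gases~\cite{lqsy}, and operator growth has been used to bound chaos in~\cite{parker}. As in~\cite{ls}, we renormalize the frequencies and control the remainder by stationarity. The norm~(\ref{norm}) below is a version of Kato's smoothness~\cite{kato}, and resumming pair interactions goes back to Faddeev~\cite{faddeev}. The main new step is the pairing of phonons in Section~\ref{sec:int}.

The scales of the problem are
\begin{equation}\label{scales}
\varepsilon=\sqrt T,\qquad \theta=\varepsilon^\delta,\qquad
w=\frac{\varepsilon^2}\theta,\qquad \mu=\Bigl(w+\frac1N\Bigr)^{1/2},\qquad \eta=w\mu .
\end{equation}
Note that $\varepsilon^3\le\varepsilon^2\mu=\theta\eta$ and $\eta\le\mu^3$. We set $L=4b+6$. An order of perturbation $M$, and then a maximal degree $p_0$, will be fixed independently of $T$ and $N$. Constants $c,C$ may depend on $K,\delta,b,M,p_0$, and $x\lesssim y$ means $x\le C|\ln\varepsilon|^Cy$. Thus $x\lesssim y+\theta x$ implies $x\lesssim y$ for small $T$.

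For a Hermitian matrix $H$ with $\|H\|\le C$ and a linear map $F$, let
\begin{equation}\label{norm}
[F]_H=\sup_{E\in\mathbb R}\bigl\|F\,\mathbf 1(|H-E|\le\eta)\bigr\| .
\end{equation}
Cut the spectrum into $O(1/\eta)$ intervals of length $\eta$. For $|\mathrm{Im}\,z|=\eta$, the resolvent is at most $C/(\eta(1+l))$ on the $l$-th interval from $\mathrm{Re}\,z$. Summing over $l$ gives
\begin{equation}\label{res}
\|F(H-z)^{-1}F'^*\|\lesssim[F]_H\,[F']_H/\eta ,
\end{equation}
where $F$ or $F'$ may be the identity. If a Hermitian $H'$ acts only on variables untouched by $F$ and $H$, diagonalizing it shows that $[F]_{H+H'}\le[F]_H$.

\section{Low temperature coordinates}

The harmonic frequencies are $\omega(k)=(1+4K\sin^2(k/2))^{1/2}$. Let $\Omega$ be the convolution with this symbol and put $x=(\Omega y,\dot y)/\varepsilon\in\mathbb R^{2N}$. Then $\mathbf H/T$ is $|x|^2/2$ plus a series whose term in $\varepsilon^j$ has degree $j+2$. We write $\gamma$ for the standard Gaussian measure and $\mathcal B_r$ for the cube $|x|_\infty<r$, and we take $r=\varepsilon^{-1/2}$.

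We first check that the chain stays in the Morse well. If $\mathbf H\le N/4$, some site has $U(y_n)\le1/4$, and the elastic energy then forces all $|y_n|\le CN$. Consider the Gibbs measure in this box. Its transfer operator
\[
\mathcal T(y,y')=\exp\bigl\{-[U(y)+U(y')+K(y-y')^2]/2T\bigr\}
\]
is positive. Its Hilbert--Schmidt norm $\|\mathcal T\|_2$ is at most $CN$, and testing on the indicator of $[-\varepsilon,\varepsilon]$ gives $\|\mathcal T\|\ge c\varepsilon$. On $S=\{|y|>c\sqrt\varepsilon\}$ we have $U/T\ge c'/\varepsilon$. The probability that $y_n\in S$ is therefore
\begin{equation}\label{tail}
\frac{\mathrm{Tr}(\mathbf 1_S\mathcal T^N)}{\mathrm{Tr}\,\mathcal T^N}
\le\frac{\|\mathbf 1_S\mathcal T\|_2\|\mathcal T\|_2}{\|\mathcal T\|^2}\le e^{-c''/\varepsilon}.
\end{equation}
The velocities are Gaussian and $\Omega$ is bounded on $\ell^\infty$, so $x\in\mathcal B_{r/2}$ except with probability $e^{-c/\varepsilon}$. Since $\mathbf H\le C\varepsilon N$ on $\mathcal B_{4r}$, conditioning on $\mathbf H\le N/4$ costs at most a factor two. Inside $\mathcal B_r$ we have $|\dot x|_\infty\le Cr$. Stationarity and a union bound over times spaced by a small constant then show that the event
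\[
\mathcal G=\{x(t)\in\mathcal B_r\ \text{for}\ 0\le t\le1/\eta\}
\]
has probability at least $1-e^{-c/\varepsilon}$.

We next make the measure Gaussian. Call a polynomial, or a polynomial vector field, {\em local} if it has bounded degree, respects the translations and the reflection of the ring, and has the following decay. With one site held fixed, its coefficients are summable with an exponential weight in the distances between sites, uniformly in $N$. Additive constants are ignored. Gradients, divergences, Lie derivatives and Hermite expansions preserve locality.

The triangle inequality in the plane gives
\[
\omega(k)+\omega(k')\ge\bigl(4+4K\sin^2((k+k')/2)\bigr)^{1/2}>\omega(k+k') .
\]
The three-phonon denominators are thus analytic and never vanish, and the usual Birkhoff step removes the cubic term by the time-$\varepsilon$ flow of a local Hamiltonian field. This flow is canonical, so the order $\varepsilon$ disappears both from the density and from the equations of motion.

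For higher orders we use Moser's deformation method~\cite{moser}. Suppose the density is proportional to $\exp(-|x|^2/2-\varepsilon^jW_j-\cdots)$, with $W_j$ local of degree at most $j+2$. Pulling it back by the time-$\varepsilon^j$ flow of a field $Y_j$ adds $\varepsilon^j(\mathrm{div}\,Y_j-x\cdot Y_j)$ to the exponent, at leading order. The operator $\mathcal N=x\cdot\nabla-\nabla^2$ multiplies Hermite polynomials by their degree. Hence the local field
\[
Y_j=-\nabla\mathcal N^{-1}\bigl(W_j-\langle W_j\rangle_\gamma\bigr),
\]
of degree at most $j+1$, removes $W_j$. Let $x=\Psi(\xi)$ be the composition of the steps $j=1,\dots,M$.

To bound the remainders, freeze $r$ and let $\varepsilon$ be complex with $|\varepsilon|r\le c$. The flows are analytic on the complex cube of size $3r$ and move its points by $O(|\varepsilon|r^2)$. The new exponent is $O(Nr^2)$ there, and the components of the new vector field are $O(r)$. By Cauchy's estimates, the remainders after order $M$ are at most $CNr^2(\varepsilon r)^{M+1}$. Since $\varepsilon r=\sqrt\varepsilon$ and $N\le\varepsilon^{-2b}$, we can fix $M\ge2$ so that the following holds on $\mathcal B_{2r}$, whose image under $\Psi$ contains $\mathcal B_r$. The Jacobian of $\Psi$ and its inverse are bounded, the equilibrium measure of $\xi$ is at most $2\gamma$, and
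\begin{equation}\label{field}
\dot\xi=X_0+\sum_{j=2}^M\varepsilon^jX_j+X',\qquad |X'|+\|\nabla X'\|\le\varepsilon^L .
\end{equation}
Here $X_0$ is the harmonic field and $X_j$ is local of degree at most $j+1$. The field $X_2$ comes from the quartic Hamiltonian $W_2$ and from the bracket of $Y_2$ with $X_0$, so it has only degrees one and three. Expanding the invariance of the measure in $\varepsilon$ gives
\begin{equation}\label{div}
\mathrm{div}\,X_j=\xi\cdot X_j\qquad(j\le M).
\end{equation}

\section{Phonon representation}

Identify Hermite polynomials of degree $p$ with symmetric wave functions of $p$ phonons, so that $\xi_\alpha=a_\alpha+a_\alpha^*$ and $\partial_\alpha=a_\alpha$. By~(\ref{div}), each $X_j\cdot\nabla$ is antisymmetric in $L^2(\gamma)$. Every term of its normal-ordered form contains an annihilation operator, and therefore, by antisymmetry, also a creation operator.

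By locality, $X_j\cdot\nabla$ is an absolutely summable combination of sums over a site $n$ of products of at most $j+2$ such operators, at fixed offsets from $n$. The Cauchy--Schwarz inequality in $n$ bounds each sum on polynomials of bounded degree, uniformly in $N$. We obtain
\begin{equation}\label{liou}
\mathcal L=-i\Bigl(X_0+\sum_{j=2}^M\varepsilon^jX_j\Bigr)\cdot\nabla
=H+\varepsilon^2(G+G^*)+\mathcal L' .
\end{equation}
The operator $H$ conserves the number of phonons, and $G$ merges three phonons into one. The operator $\mathcal L'$ collects the orders $j\ge3$; it has norm $O(\varepsilon^3)$ and changes the degree by at most $M$.

The one-phonon part of $X_2\cdot\nabla$ is a real antisymmetric convolution with $2\times2$ blocks. Reflection symmetry makes each block antisymmetric, so this part only replaces $\omega$ by an even function $\tilde\omega$ with $\|\tilde\omega-\omega\|_{C^1}\le C\varepsilon^2$. Label phonons by $k\in(2\pi/N)\mathbb Z_N$ and a sign $\tau$. For $p$ phonons,
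\[
H=H^0+\sum_{i<j}V_{ij},\qquad H^0=\sum_{i=1}^p\tau_i\tilde\omega(k_i),
\]
where $V_{ij}$ is Hermitian and conserves $k_i+k_j$. We let $H$ act on all wave functions, symmetric or not.

For a pair or a triple $I$ of phonons, a {\em fibre} is the set of their labels with given total wave number $P$, the other phonons being held fixed. Define the {\em contact operators}
\begin{equation}\label{contact}
(A_I\psi)(P,\dots)=N^{-(|I|-1)/2}\sum_{\text{fibre}}\ \prod_{i\in I}m_i(k_i,\tau_i)\ \psi,
\qquad |m_i|\le1 .
\end{equation}
All our estimates are uniform in the functions $m_i$. In Fourier variables, $V_{ij}/\varepsilon^2$ is an absolutely summable combination of products $A_{ij}^*A'_{ij}$, and $\|G\psi\|$ is bounded by such a combination of norms $\|A_{123}\psi\|$. By Cauchy--Schwarz, on each fibre,
\begin{equation}\label{cs}
\|A_I\mathbf 1_Z\|^2\le8\times(\text{fraction of the fibre occupied by }Z).
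\end{equation}
The next two sections show that $[G]_H\lesssim\mu$ for every $p\le p_0$.

\section{Resonances of two and three phonons}

The group velocity $v=\omega'=K\sin k/\omega$ satisfies $\omega v'=K\cos k-v^2$. At a zero of $v'$ we have $\omega v''=-K\sin k\neq0$. Hence $v$ has exactly two critical points $\pm k_*$, both nondegenerate.

For fixed $k'$, the $k$ with $|v(k)\pm v(k')|\le w$ for one of the signs therefore fill $O(1)$ intervals, of total length at most $Cw/(\sqrt w+\mathrm{dist}(k',\pm k_*))$. Let $\sigma(P)$ be the fraction of lattice wave numbers $k$ satisfying this condition with $k'=P-k$. Averaging over $k'$ gives
\begin{equation}\label{mean}
\frac1N\sum_P\sigma(P)\lesssim w+\frac1N=\mu^2 .
\end{equation}
We put $s(P)=\sigma(P)+\mu$ and $B_{ij}=s^{-1/2}A_{ij}$.

The remaining $k$ in a pair fibre form $O(1)$ intervals, because the conditions are algebraic of bounded degree in $\cos k$ and $\sin k$. On them the energy $\tau\tilde\omega(k)+\tau'\tilde\omega(P-k)$ has slope at least $w/2$ in modulus, since $\varepsilon^2\ll w$. An energy window of half-width $ws\ge\eta$ thus contains a fraction at most $\sigma+Cs+C/N\le C's$ of the fibre. By~(\ref{cs}), the norm~(\ref{norm}) of $A_{ij}$ for the free pair, taken with $ws$ in place of $\eta$, is at most $C\sqrt s$.

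Now add the interaction of this pair. Let $\varphi$ be a unit vector of the fibre in the spectral window $|H^0+V_{ij}-E|\le\eta$, and set $z=E+iws$. Then
\[
\varphi=(H^0-z)^{-1}\bigl[(H^0+V_{ij}-z)\varphi-V_{ij}\varphi\bigr].
\]
Using~(\ref{res}) with $ws$ in place of $\eta$, we find that $\Gamma=\sup_m\|A_{ij}\varphi\|$ obeys $\Gamma\lesssim\sqrt s+(\varepsilon^2/w)\Gamma=\sqrt s+\theta\Gamma$. For an isolated pair we conclude that
\begin{equation}\label{two}
[B_{ij}]_{H^0}\lesssim1,\qquad[B_{ij}]_{H^0+V_{ij}}\lesssim1 .
\end{equation}

For three free phonons we claim that
\begin{equation}\label{three}
[A_{123}]_{H^0}\lesssim\mu .
\end{equation}
By~(\ref{cs}), we must show that a window of half-width $\eta$ contains a fraction $\lesssim\mu^2$ of each fibre. Put $\kappa_i=\tau_ik_i$ and $u_i=v(\kappa_i)$. The count leading to~(\ref{mean}), with $\mu^2$ in place of $w$, disposes of the triples with $\max|u_i-u_j|\le\mu^2$.

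Divide the others into $O(|\ln\varepsilon|)$ shells $w'<\max|u_i-u_j|\le2w'$ with $w'\ge\mu^2$. By relabelling we may suppose $|u_1-u_2|>w'$. At fixed $\kappa_3$, a fraction at most $C(\eta/w'+1/N)$ of the values of $\kappa_1$ then lies in the window. This suffices if $w'$ exceeds a small constant. For smaller $w'$ we also count the possible $\kappa_3$.

For $|u|\le v_*=v(k_*)$, let $\kappa_+(u)$ and $\kappa_-(u)$ solve $v(\kappa)=u$ on the rising and falling branches, and let $\omega_\pm=\omega(\kappa_\pm)$. Squaring $u\omega=K\sin\kappa$ gives
\[
(K\cos\kappa-u^2)^2=u^4-(1+2K)u^2+K^2\equiv d(u)^2,\qquad d\ge0 .
\]
So $\omega v'=\pm d$ on the two branches, $\omega_+\le\omega_-$, and
\[
\kappa_\pm'=\pm\omega_\pm/d,\qquad\omega_\pm'=\pm u\,\omega_\pm/d .
\]
For each choice of branches $\nu_i$, let $Q(u)=\sum_i\tau_i\kappa_{\nu_i}(u)$. Two of the three branches coincide. Up to a sign, the product $d(u)Q'(u)$ is therefore one of
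\[
\omega_\pm,\qquad3\omega_\pm,\qquad2\omega_\pm+\omega_\mp,\qquad2\omega_\pm-\omega_\mp .
\]
Only $2\omega_+-\omega_-$ can vanish. It is positive at $|u|=v_*$, and its derivative $u(2\omega_++\omega_-)/d$ has only a simple zero. Hence $|\kappa_\pm'|\le C|Q'|$ near $|u|=v_*$, and elsewhere the zeros of $Q'$ have order at most two.

Suppose first that $|u_3|$ is within a small constant of $v_*$. The functions $\kappa_\pm$ are H\"older continuous of order $1/2$, so $Q(u_3)=P+O(\sqrt{w'})$ modulo $2\pi$. This confines $\kappa_3$ to $O(1)$ intervals of length $C\sqrt{w'}$. The contribution of the shell is $\lesssim\eta/\sqrt{w'}+1/N\lesssim\mu^2$.

Otherwise the functions $\kappa_\pm$ are Lipschitz near $u_3$, and $Q(u_3)=P+O(w')$. This confines $\kappa_3$ to $O(1)$ intervals of length $Cw'^{1/3}$. Given $\kappa_3$, the value of $\kappa_1$ lies in $O(1)$ intervals of length $Cw'$. The contribution is
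\[
\lesssim w'^{1/3}\min(\eta/w',w')+1/N\lesssim\eta^{2/3}+1/N\lesssim\mu^2,
\]
which completes the proof of~(\ref{three}).

\section{Collisions of interacting phonons}\label{sec:int}

Call a pair $(ij)$ {\em strong} if $\sigma(k_i+k_j)>\mu$, and {\em weak} otherwise. The interaction of a strong pair need not be perturbative over the time $1/\eta$, so we resum a suitable family of such pairs exactly.

Given the wave numbers $\mathbf k$, go through the strong pairs by decreasing $\sigma$, breaking ties by a fixed order on pairs of indices. Keep a pair whenever both its phonons are still unpaired. This defines a set $\pi(\mathbf k)$ of disjoint pairs. For each such set $\pi$, let
\[
\Pi_\pi=\mathbf 1(\pi(\mathbf k)=\pi),\qquad H_\pi=H^0+\sum_{(ij)\in\pi}V_{ij}.
\]
We call $(ij)$ {\em compatible} with $\pi$ if it belongs to $\pi$, or if $\pi$ leaves both $i$ and $j$ unpaired. In that case $H_\pi$ does not couple $i,j$ to the other phonons, and~(\ref{two}) gives $[B_{ij}]_{H_\pi}\lesssim1$.

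The pairing is nearly constant along each fibre. To see this, let $Z_{ij}$ be the set where some strong pair sharing exactly one phonon with $(ij)$ has $\sigma$ at least $\sigma(k_i+k_j)$. Such a pair has $\sigma\ge s/2$, where $s=s(k_i+k_j)$. Its total wave number runs once through the lattice as $k_i$ moves along the fibre. By~(\ref{mean}) and Markov's inequality, $Z_{ij}$ occupies a fraction $\lesssim\mu^2/s$ of the fibre. Thus
\begin{equation}\label{Z}
\|s^{1/2}A_{ij}\mathbf 1_{Z_{ij}}\|\lesssim\mu,\qquad\|B_{ij}\mathbf 1_{Z_{ij}}\|\lesssim1 .
\end{equation}

Let $\pi^{ij}(\mathbf k)$ be obtained by applying the rule to the other $p-2$ phonons and adding $(ij)$ if it is strong. Outside $Z_{ij}$, a strong $(ij)$ is selected before any pair overlapping it, and a weak $(ij)$ overlaps no strong pair. In both cases $\pi(\mathbf k)=\pi^{ij}(\mathbf k)$. The indicator $\Pi^{ij}_\pi$ of $\pi^{ij}(\mathbf k)=\pi$ is constant on fibres, so it commutes with $V_{ij}$. The difference $\Delta_{ij}=\Pi_\pi-\Pi_\pi^{ij}$ is supported in $Z_{ij}$.

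Take a unit vector $\varphi$ in the spectral window $|H-E|\le\eta$. Put $z=E+i\eta$ and $\Gamma=\max_{i<j}\sup_m\|B_{ij}\varphi\|$. We have the identity
\begin{align*}
(H_\pi-z)\Pi_\pi\varphi={}&\Pi_\pi(H-z)\varphi-\sum_{i<j}\Delta_{ij}V_{ij}\varphi\\
&+\sum_{(ij)\in\pi}V_{ij}\Delta_{ij}\varphi-\sum_{(ij)\notin\pi}\Pi^{ij}_\pi V_{ij}\varphi .
\end{align*}
The first term has norm at most $2\eta$. The three sums are estimated as follows.
\begin{itemize}
\item In the first, write $A^*A'=(s^{1/2}A)^*B'$. By~(\ref{Z}), its norm is $\lesssim\varepsilon^2\mu\Gamma=\theta\eta\Gamma$.
\item In the second, write $A^*A'=B^*s^{1/2}A'$. It is a summable combination of vectors $B_{ij}^*g$, with $(ij)$ compatible and $\|g\|\lesssim\theta\eta$.
\item In the third, $\Pi_\pi^{ij}$ vanishes unless $(ij)$ is compatible and weak, in which case $s\le2\mu$. Writing $A^*A'=B^*sB'$ again gives vectors $B_{ij}^*g$, now with $\|g\|\lesssim\theta\eta\Gamma$.
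\end{itemize}
Inverting $H_\pi-z$ with~(\ref{res}), we obtain for every linear map $F$
\begin{equation}\label{block}
\|F\Pi_\pi\varphi\|\lesssim[F]_{H_\pi}(1+\theta\Gamma).
\end{equation}
For a given pair $(ij)$, the vector $\varphi$ is the sum of the $\Pi_\pi\varphi$ with $\pi$ compatible, plus a part supported in $Z_{ij}$. The number of pairings is bounded, so~(\ref{Z}) and~(\ref{block}) give $\Gamma\lesssim1+\theta\Gamma$. Hence $\Gamma\lesssim1$.

We can now estimate $A_{123}\varphi$. If $\pi$ leaves $1,2,3$ unpaired, then~(\ref{three}) and~(\ref{block}) give $\|A_{123}\Pi_\pi\varphi\|\lesssim\mu$. There remains $A_{123}\chi\varphi$, where $\chi$ indicates that at least one of $1,2,3$ is paired.

Let $\mathcal W_1$ be the set where $(23)$ is strong or some $(1l)$ with $l>3$ is strong, and define $\mathcal W_2,\mathcal W_3$ by permutation. On a fibre of the triple, $\mathcal W_i$ is a condition on $k_i$ alone. By~(\ref{mean}) it holds for a fraction $\lesssim\mu$ of the values of $k_i$. The set where two of these conditions hold therefore has fraction $\lesssim\mu^2$. By~(\ref{cs}), any bounded multiplier supported there contributes $\lesssim\mu$.

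Where none of the conditions holds, $\chi=0$. Where only $\mathcal W_1$ holds, we are outside $Z_{23}$, so $\chi$ equals
\[
\chi_1=\mathbf 1_{\mathcal W_1}\,\mathbf 1\bigl(\pi^{23}(\mathbf k)\text{ pairs at least one of }1,2,3\bigr).
\]
It thus suffices to treat $\chi_1$ and its two analogues. Since $\chi_1$ is constant on the fibres of $(23)$, we can sum over these fibres first and apply Cauchy--Schwarz in $k_1$:
\[
\|A_{123}\chi_1\varphi\|^2\le\sup_{\text{fibres}}\Bigl[\frac2N\sum_{k_1\in\mathcal W_1}s(P-k_1)\Bigr]\,\|B_{23}\varphi\|^2\lesssim\mu^2 .
\]
The last step uses $s=\sigma+\mu$, the bound~(\ref{mean}), the size of $\mathcal W_1$ and $\Gamma\lesssim1$. We have proved that
\begin{equation}\label{G}
[G]_H\lesssim\mu\qquad\text{for all }p\le p_0 .
\end{equation}

\section{Largest Lyapunov exponent}

Let $\hat{\mathcal L}$ be the compression of $\mathcal L$ to polynomials of degree at most $p_0$. It is Hermitian, with norm at most $C$. For a coordinate $f=\xi_\alpha$, the real polynomial $f_t=e^{it\hat{\mathcal L}}f$ has unit norm in $L^2(\gamma)$. We show that it hardly reaches the cutoff.

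For $|\mathrm{Im}\,z|=\eta$, the components $\varphi_p$ of $\varphi=\eta(\hat{\mathcal L}-z)^{-1}f$ satisfy, for $p\le p_0$,
\[
(H-z)\varphi_p=\eta f\,\delta_{p1}-\varepsilon^2G\varphi_{p+2}-\varepsilon^2G^*\varphi_{p-2}-(\mathcal L'\varphi)_p .
\]
Set $q_p=\|\varphi_p\|+\|G\varphi_p\|/\mu$. From~(\ref{res}), (\ref{G}) and $\varepsilon^3\le\varepsilon^2\mu=\theta\eta$, we get
\[
q_p\lesssim\delta_{p1}+\theta\max_{|p'-p|\le M}q_{p'} .
\]
First this gives $\max q_p\lesssim1$, and then by induction $q_p\lesssim\theta^{j+1}$ for $p>jM+1$.

Let $\Pi$ project on the degrees above $p_0-M$. We fix $p_0$ so large that $\|\Pi(\hat{\mathcal L}-z)^{-1}f\|\le\varepsilon^{2L}$ for small $T$. This norm is also at most $C/|z|$ for large $|z|$. With $h=1/\eta$, Plancherel's identity yields
\begin{equation}\label{top}
\int_0^h\|\Pi f_t\|^2dt\le C\int_{\mathbb R}\|\Pi(\hat{\mathcal L}-E+i\eta)^{-1}f\|^2dE\le C\varepsilon^{2L}.
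\end{equation}

The error made by $f_t$ in the exact transport equation is
\[
\rho_t=\dot\xi\cdot\nabla f_t-\partial_tf_t=i(\mathcal L-\hat{\mathcal L})\Pi f_t+X'\cdot\nabla f_t .
\]
Polynomials $g$ of bounded degree obey $\langle|\nabla g|^2\rangle_\gamma=\langle g\,\mathcal Ng\rangle_\gamma\le C\langle g^2\rangle_\gamma$. Hence~(\ref{field}) and~(\ref{top}) imply
\begin{equation}\label{err}
\int_0^h\langle\mathbf 1_{\mathcal B_{2r}}|\nabla\rho_t|^2\rangle_\gamma\,dt\le Ch\,\varepsilon^{2L}.
\end{equation}

From now on $f_t$ and $\rho_t$ denote the vectors formed from all $2N$ coordinates. On the open set $\mathcal G$, the derivative of $f_{t-t'}(\xi(t'))$ with respect to $t'$ is $\rho_{t-t'}(\xi(t'))$. Integrate over $t'$ and differentiate with respect to $\xi(0)$. For $t\le h$, the tangent map $\tilde J$ in the coordinates $\xi$ then satisfies
\begin{equation}\label{volterra}
\tilde J(t)=\nabla f_t(\xi(0))+\int_0^t\nabla\rho_{t-t'}(\xi(t'))\,\tilde J(t')\,dt' .
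\end{equation}

The measure is stationary and at most $2\gamma$ on $\mathcal B_{2r}$. By~(\ref{err}), the squared Hilbert--Schmidt norm of the kernel in~(\ref{volterra}) has mean at most $CNh^2\varepsilon^{2L}\le C\varepsilon^L$ on $\mathcal G$. Similarly, $\int_0^h\|\nabla f_t\|^2dt$ has mean at most $CNh$ on $\mathcal G$. By Markov's inequality, outside an event of probability $C\varepsilon^L$, the trajectory belongs to $\mathcal G$, the kernel has norm at most $1/2$, and this last integral is at most $h\varepsilon^{-2L}$.

Equation~(\ref{volterra}) then gives $h^{-1}\int_0^h\|J(t)\|^2dt\le C\varepsilon^{-2L}$. By concavity of the logarithm,
\begin{equation}\label{log}
\frac2h\int_{h/2}^h\ln\|J(t)\|\,dt\le C|\ln\varepsilon| .
\end{equation}
On the exceptional event we use the crude bound $0\le\ln\|J(t)\|\le CNt$, which follows from $\det J=1$ and $|U''|\le C(1+U)\le C'N$.

It remains to pass to infinite times. Submultiplicativity of $\|J\|$ and Birkhoff's theorem give $\langle\mathbf 1_S\lambda_1\rangle\le\langle\mathbf 1_S\ln\|J(t)\|\rangle/t$ for every invariant set $S$ and every $t>0$. Averaging over $t\in[h/2,h]$ and using~(\ref{log}), we find
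\[
\langle\mathbf 1_S\lambda_1\rangle\le\Lambda\,\mathrm{Prob}(S)+CN\varepsilon^L,\qquad\Lambda=C\eta|\ln\varepsilon| .
\]
The choice $S=\{\lambda_1>2\Lambda\}$ yields $\mathrm{Prob}(S)\le CN\varepsilon^L/\Lambda\le T^b$. Finally $\eta\le T^{-3\delta/4}(T^{3/2}+T/\sqrt N)$, and the logarithm is absorbed by $T^{-\delta/4}$. This proves~(\ref{main}).

\section{Lyapunov exponent and inflection point}

Since $\lambda_1\le CN$ on every trajectory, we may increase $b$ and decrease $\delta$ in~(\ref{main}) to obtain, for small $T$,
\begin{equation}\label{law}
\langle\lambda_1\rangle\le T^{3/2-\delta}\qquad\text{for }T^{-1}\le N\le T^{-b}.
\end{equation}
At low temperature the Riemannian estimate is proportional to the variance of the curvature, which is linear in $T$~\cite{bd}. It thus exceeds the true exponent by a factor of order at least $T^{-1/2+\delta}$. No constant readjustment of its correlation time can repair it.

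Our measure is a superposition of microcanonical ones. By Markov's inequality, the bound in~(\ref{main}) therefore holds with microcanonical probability at least $1-T^{b/2}$, except for a set of energies of Gibbs probability at most $T^{b/2}$.

The scales~(\ref{scales}) have a simple interpretation, which is heuristic and was not used above. In the frame moving at velocity $v_*$, the dispersion near $k_*$ is cubic. A band of width $\Delta k$ around $k_*$ dephases at the rate $\Delta k^3$, while its thermal intensity produces a nonlinear frequency shift $T\Delta k$. The two balance for $\Delta k\sim T^{1/2}$, at the rate $T^{3/2}$. These are the values of $\mu$ and $\eta$ for a long chain. The same phase matching enhances four-wave mixing near the zero-dispersion wavelength of an optical fibre~\cite{agrawal}. Together with the simulations of~\cite{bd}, this suggests that the exponent in~(\ref{law}) is optimal.

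The Morse potential entered only through the confinement estimate~(\ref{tail}), analyticity at a nondegenerate minimum, and a polynomial bound on the Hessian. The proof therefore applies to the single-well $\phi^4$ chain. It also applies to the anharmonic stacking model of~\cite{bd} when $N$ is even, since $\mathrm{Tr}\,\mathcal T^N\ge\|\mathcal T\|^N$ then holds for any symmetric kernel.

\section{Conclusion}

We have shown, for the deterministic dynamics and every value of the coupling, that the largest Lyapunov exponent of a long Peyrard--Bishop chain vanishes at least as fast as $T^{3/2-\delta}$. This replaces the linear law of the geometric theory by a proved bound with the exponent observed numerically.

We do not prove a lower bound, nor even that $\lambda_1>0$, and the method does not reach the denaturation transition. The length may be any power of $1/T$, but the limit $N\to\infty$ at fixed temperature is not covered. Rare energetic regions may matter in that limit, and a logarithmic drift of $\lambda_1$ with $N$ has been reported in related chains~\cite{bpp}. The interpretation above can be tested numerically, since it predicts that the leading Lyapunov vector concentrates at low temperature on wave numbers near $\pm k_*$.

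\end{document}
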